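\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ho}{\mathrm{hole}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathrm{M}}

\title{Weak Isomorphism of Toeplitz Subshifts Is Not Treeable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two minimal subshifts are weakly isomorphic if each is a factor of the other.
It is shown that weak isomorphism of Toeplitz subshifts is not hyperfinite, and not even treeable.
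To each square matrix $v$ over $\F_3[[t]]$ we associate, in an injective and Borel way, a Toeplitz
subshift $X_v$ such that $X_{gv}$ is a factor of $X_v$ for every matrix $g$ over $\F_3[t]$.
Weak isomorphism therefore contains the orbit relation of a free measure-preserving action of the
Kazhdan group $\SL_3(\F_3[t])$. This settles in the negative the analogue, for factor maps, of the
hyperfiniteness problem for conjugacy of minimal subshifts.
\end{abstract}
\maketitle

\section{Introduction}

In 1969, Jacobs and Keane introduced Toeplitz sequences \cite{jk69}. These are the sequences over a
finite alphabet in which every entry repeats along an arithmetic progression. The orbit closure of
such a sequence, called a Toeplitz subshift, is minimal, and if it is infinite it is a Cantor minimal system.

In 1992, Herman, Putnam, and Skau described Cantor minimal systems by ordered Bratteli diagrams
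\cite{hps92}. Amini, Elliott, and Golestani extended this description to factor maps \cite{aeg}.
They were motivated by the question whether one can tell from two diagrams that one system is a
factor of the other. For odometers this comes down to a divisibility condition, and two odometers
which are factors of each other are conjugate \cite[Section~4]{aeg}. Toeplitz subshifts are the
expansive almost one-to-one extensions of odometers, and so they are the next case to consider.
They are less rigid: Downarowicz found one which is a proper factor of itself \cite{do97}.
Let us call two systems \emph{weakly isomorphic} if each is a factor of the other.

The difficulty of such a classification problem is measured in descriptive set theory.
Recall that a Borel equivalence relation with countable classes is \emph{hyperfinite} if it is an
increasing union of Borel equivalence relations with finite classes. Equivalently, it has complete
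Borel invariants which are binary sequences taken up to eventual equality. It is \emph{treeable}
if its classes are the components of an acyclic Borel graph. Hyperfinite relations are treeable,
and the converse fails \cite{jkl02}.

For arbitrary Cantor minimal systems, conjugacy was recently shown to be complete analytic
\cite{dgkkk} and Borel complete \cite{ddswy}. For subshifts there are only countably many block
codes, so conjugacy and weak isomorphism are Borel and have countable classes. Clemens proved that
conjugacy of subshifts is universal among such relations \cite{cl09}, and Li proved that conjugacy
of one-sided subshifts is not treeable \cite{li26}. Much less is known in the minimal case. Thomas
showed that conjugacy of Toeplitz subshifts is not smooth \cite{th13}. Sabok and Tsankov \cite{st17}
and Kaya \cite{ka17} proved amenability and hyperfiniteness for special classes of them. Whether
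conjugacy of all Toeplitz subshifts, or of all minimal subshifts, is hyperfinite is a well-known open
problem \cite{st17,oq}. To our knowledge, no lower bound beyond non-smoothness was available for weak
isomorphism either.

The purpose of this paper is to answer the question for weak isomorphism. We prove that
\emph{weak isomorphism of Toeplitz subshifts is not treeable} (Theorem~\ref{thmtree}). In particular,
no Borel normal form for ordered Bratteli diagrams reduces the existence of factor maps in both
directions to eventual agreement of the normal forms, even for Toeplitz subshifts. The reason is
that multiplication of power series matrices by polynomial matrices can be carried out by factor
maps between Toeplitz subshifts (Theorem~\ref{thmmain}). Our factor maps discard redundant symbols,
and we do not claim that they are invertible. The problem for conjugacy is left open.

Let us describe the difficulty and the method. We want a minimal subshift $X_v$ which remembers a
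matrix $v$ over $\F_3[[t]]$, and a single block code which turns $X_v$ into $X_{gv}$. For this, the
digits of $v \bmod t^k$ are written along a long stretch, on which multiplication by $t$ is a local
operation. Minimality requires every such stretch to be interrupted by long words belonging to smaller
values of $k$. These interruptions cut the flow of information that the block code needs, and they are
nested to unbounded depth, while the alphabet and the radius of the code have to stay fixed.

We construct a two-dimensional array, all of whose rows generate $X_v$. Each site carries a bounded
number of coefficients of series of the form $(1+t)^{x_1}(1-t)^{x_2}e(m)\,v$, where $e(m)$ is a fixed
sequence of polar parts. The exponents and $m$ are Lipschitz functions of the site. If they satisfy
certain differential inequalities, then each row for $v$ locally determines a later row for $gv$.
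Three facts make the construction possible. The inequalities can be satisfied around a hole.
Any solution can be deformed locally to a standard one, at an arbitrarily small cost in the
Lipschitz constant. Finally, a suitable difference of two translates of $e$ does not depend on the
large scales, and it can be used to fill the hole with a periodic pattern.

The linear relations involved are of the kind found in Ledrappier's three-dot system \cite{le78}.
The automaton in Section~\ref{secauto} is an instance of the hierarchical simulation of G\'acs
\cite{ga01}; see also \cite{drs12}, and \cite{ho11} for its use in building subshifts with
prescribed self-maps.

The paper is organized as follows. In Section~\ref{seclabel} we define the sequence $e$.
In Section~\ref{secpat} we construct the Lipschitz functions, by refining from large scales to small
ones. In Section~\ref{secrel} we derive the linear relations between the rows. In
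Section~\ref{secauto} we show that the coefficients of these relations can be generated by a cellular
automaton. The subshifts are defined, and the main results are proved, in Section~\ref{secmain}.

\section{The Sequence of Labels}\label{seclabel}

In this section we fix the scales of the construction and define the sequence $e$.

Throughout, $n_0$ is a sufficiently large integer, and the constants implied by $O(\cdot)$ are
absolute. For $k\ge 0$ put
\[
n_k=10^k n_0,\qquad a_k=2^{n_k},\qquad b_k=3^{n_k}.
\]
Note that $b_{k+1}=b_k^{10}$ and $a_{k+1}>b_k^6$. Let $\F=\F_3$, and consider the $\F[[t]]$-module
\[
E=\F((t))/\F[[t]].
\]
The units $u_1=1+t$ and $u_2=1-t$ of $\F[[t]]$ act invertibly on $E$. Denote by
$\Res\colon E\to\F$ the coefficient of $t^{-1}$.

\begin{definition}
We say that the level $\ell\ge0$ is \emph{active} at $m\in\Z$ if the residue of $m$ modulo $b_\ell$
lies in $[b_\ell/3,\,2b_\ell/3)$. Only finitely many levels are active at $m$, say
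$\ell_1<\dots<\ell_r$. The \emph{label} of $m$ is
\[
e(m)=\sum_{i=1}^r(-1)^{\lfloor m/b_{\ell_i}\rfloor}\,t^{-i}\in E .
\]
A \emph{step of level} $\ell$ is an integer congruent to $\pm b_\ell/3$ modulo $b_\ell$. An integer is
\emph{safe} if its distance from every step is at least $b_0/3$.
\end{definition}

\begin{lemma}\label{lemlabel}
The labels have the following properties.
\begin{enumerate}
\item Steps are multiples of $b_0/3$. If $m$ is not a step, then $e(m)=e(m-1)$. If
$m\equiv b_\ell/3 \pmod{b_\ell}$, then $e(m-1)=te(m)$. If $m\equiv -b_\ell/3\pmod{b_\ell}$, then
$e(m)=te(m-1)$.
\item Among any $b_k$ consecutive integers there is an $m$ with $t^ke(m)\ne0$.
\item Let $N=b_k$ and $m_0\equiv N(N^2-1)/2\pmod{2N^3}$. Then $m_0$ and $m_0+N$ are safe, and for every
integer $s$ with $|s|\le N^3/4$,
\[
e(m_0+s+N)-e(m_0+s)=e(s),\qquad u_1^Ne(s)=u_2^Ne(s)=e(s).
\]
\end{enumerate}
\end{lemma}

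\begin{proof}
(1) In passing from $m-1$ to $m$, the activity of the level $\ell$ changes only if $m$ is a step of
that level. Its sign changes only if $b_\ell$ divides $m$, and then it is inactive on both sides.
A step of level $\ell$ is a multiple of $b_{\ell'}$ for all $\ell'<\ell$, so the lower levels are
inactive on both sides of it. Thus $\ell$ is inserted at, or deleted from, the beginning of the list of
active levels.

(2) Choose $m$ at which the levels $0,\dots,k$ are all active. This prescribes $k+1$ ternary digits of
$m \bmod b_k$.

(3) The integer $m_0$ is an even multiple of $N$. For $\ell\le k$, the level $\ell$ therefore has the
same activity and sign at $m_0+s$ as at $s$. Since $N/b_\ell$ is odd, it has the same activity and the
opposite sign at $m_0+s+N$. For $\ell>k$, the number $b_\ell/3$ is a multiple of $N^3$, and there is no
multiple of $N^3$ between $m_0-N^3/4$ and $m_0+N^3/4+N$. So the levels above $k$ contribute equally to
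$e(m_0+s)$ and $e(m_0+s+N)$, and they are inactive at $s$. The difference is thus $-2e(s)=e(s)$. The
same observations show that $m_0$ and $m_0+N$ are safe. Finally, $t^{k+1}e(s)=0$, and
$(1\pm t)^N=1\pm t^N$ with $N>k$.
\end{proof}

In case (1) with $m$ a step, we call \emph{deep} the side whose label is multiplied by $t$ to give the
other.

\section{Fields and Patterns}\label{secpat}

In this section we construct the exponents and the argument of $e$ as functions on the plane.

\subsection{Supplied fields}

We write points of $\R^2$ as $p=(\alpha,\beta)$, and use the maximum norm. The \emph{time} of $p$ is
$\tau(p)=\alpha+\beta$. Points of $\Z^2$ are called \emph{sites}, and the sites of time $n$ form the
$n$th \emph{row}. Let $W$ be the segment with endpoints
\[
w_+=(3,-2),\qquad w_-=(-2,3).
\]
It contains $(1,0)$ and $(0,1)$, and $\tau=1$ on $W$. A function on a rectangle is \emph{bilinear} if it
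is affine in each variable separately.

\begin{definition}
A \emph{field} on a closed set $\Delta\subseteq\R^2$ is a continuous map
$F=(x_0,x_1,x_2,m)\colon\Delta\to\R^4$ with $x_0+x_1+x_2=0$. A real function $f$ on $\Delta$ is
\emph{supplied at rate} $c$ at $p\in\Delta$ if there is $w\in W$ such that, for all small $s>0$,
\[
p-sw\in\Delta\quad\text{and}\quad f(p-sw)\le f(p)-cs .
\]
\end{definition}

For a piecewise smooth function, a perturbation whose partial derivatives are bounded by $\varepsilon$
lowers the rate by at most $5\varepsilon$.

Given functions $m$ and $z$, write $[m,z]$ for the field $(100m-z,\,-100m-z,\,2z,\,m)$. The
\emph{standard field} is the linear map
\[
F^\st=[\alpha-\beta,\ \alpha+\beta].
\]
Its coordinates $x_0$ and $m$ increase along $(1,0)$ and $w_+$. The functions $x_1$ and $-m$ increase
along $(0,1)$ and $w_-$, and $x_2$ increases along all of $W$. All these rates are at least $1$.

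\begin{lemma}\label{lemhole}
There is a field $F^\ho$ on $\R^2\setminus(-1,1)^2$ with the following properties.
\begin{enumerate}
\item It is bilinear on each unit square of the integer grid, and equals $F^\st$ where $|p|\ge18$. Its
partial derivatives are bounded by $300$, and $\partial_\alpha m-\partial_\beta m\ge1/2$.
\item The functions $x_0,x_1,x_2$ are supplied at rate $1/2$ at every point.
\item The function $m$ vanishes on the boundary of the hole $(-1,1)^2$. At all other points, $m$ and
$-m$ are supplied at rate $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $F^\ho=[m,z]$ for suitable $m$ and $z$. Let $\psi(s)=s$ on $[-1,1]$ and $\psi=0$ outside
$(-2,2)$. Let $\omega=1$ on $[-2,2]$ and $\omega=0$ outside $(-12,12)$. Extend both affinely to the
remaining intervals, and put
\[
m=\alpha-\beta-\omega(\beta)\psi(\alpha)+\omega(\alpha)\psi(\beta).
\]
Then $m=0$ on $[-1,1]^2$. We have $0\le\partial_\alpha m\le2.1$, with $\partial_\alpha m\ge0.9$ for
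$|\alpha|>1$. The same holds for $-\partial_\beta m$, with $\beta$ in place of $\alpha$. Hence, outside
the hole, $m$ increases along $w_+$ and $-m$ increases along $w_-$, both at rate at least $1.8$. This
gives (3).

Let $\zeta_-$ and $\zeta_+$ be the piecewise affine functions which vanish outside $(-2,18)$ and
interpolate the values
\[
\begin{array}{c|ccccc}
\alpha&-2&-1&1&2&18\\ \hline
\zeta_-&0&24&16&8&0\\
\zeta_+&0&20&12&8&0
\end{array}
\]
Let $\zeta$ be $0$ for $|\beta|\ge2$, let it equal $\zeta_\pm(\alpha)$ for $\beta=\pm1$, and let it be
affine in $\beta$ in between. Put $z=\alpha+\beta+\zeta$. The partial derivatives of $z$ are bounded by
$25$, and (1) follows. The function $z$ is supplied as in the following table, where the first applicable
line is used.
\[
\begin{array}{l|c|c}
\text{point}&w&\text{rate}\\ \hline
\beta\le-1\ \text{ or }\ \beta>2&(0,1)&1\\
\beta=2&(1,0)&1\\
1\le\beta<2,\ \ \alpha\notin(-1,2]&(1,0)&1/2\\
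1\le\beta<2,\ \ \alpha\in(-1,2]&w_+&5\\
|\beta|<1,\ \ \alpha\le-1&(1,0)&1\\
|\beta|<1,\ \ 1\le\alpha<2&w_-&3\\
|\beta|<1,\ \ \alpha\ge2&w_-&1
\end{array}
\]
In the fourth line, $\partial_\alpha z\ge-3$ and $\partial_\beta z\le-7$ along the backward segment. In
the sixth, $\partial_\alpha z\le-3$ and $\partial_\beta z\ge-1$. The other lines are immediate. Thus
$x_2=2z$ is supplied.

Off the boundary of the hole, and also at its corner $(-1,-1)$, the functions $x_0$ and $x_1$ are
supplied along $w_+$ and $w_-$ respectively, since $100\cdot1.8-5\cdot25>1$. On the boundary we have
$x_0=x_1=-z$. There $\partial_\alpha z=-3$ on the sides $\beta=\pm1$, and $\partial_\beta z=-1$ on the
sides $\alpha=\pm1$. So at every other boundary point, $x_0$ and $x_1$ are supplied along the boundary.
\end{proof}

\subsection{The refinement of a pattern}

Put $\Gamma_k=a_k\Z\times b_k\Z$, $Q_k=a_{k+1}/a_k$, and $T_k=b_{k+1}/b_k$. Define sites $o_k$ by
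\[
o_0=0,\qquad o_{k+1}=o_k-\bigl(\lfloor Q_k/2\rfloor a_k,\ \lfloor T_k/2\rfloor b_k\bigr).
\]
The closed rectangles of the grid with vertex set $o_k+\Gamma_k$ are the $k$-\emph{tiles}. Each
$(k+1)$-tile consists of $Q_k\times T_k$ of them, and we number these by \emph{addresses} in
$[0,Q_k)\times[0,T_k)$. The \emph{centre} of a $(k+1)$-tile is the lower left corner of its subtile with
address $(\lfloor Q_k/2\rfloor,\lfloor T_k/2\rfloor)$. Let $D_k$ be the $k$-tile with lower left corner
$o_k$. Then $o_k$ is the centre of $D_{k+1}$, and the $D_k$ increase to the whole plane.

\begin{definition}
A $k$-\emph{pattern} has three \emph{layers}. The layer $j\in\{1,2,3\}$ consists of a union $\Delta_j$ of
$k$-tiles, a field $F_j$ on $\Delta_j$, and two subsets $\Sigma_j$ (the \emph{source}) and $\Xi_j$ (the
\emph{rim}) of $\Delta_j$ which are unions of edges of tiles. The field is bilinear on each tile and has
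integer values at the vertices. At least one layer is present on each tile. A tile may also carry a
\emph{mark for the layer} $j$, which is a formal equation $\varphi_j=\varphi_{j'}$ or
$\varphi_j=\varphi_{j'}-\varphi_{j''}$ involving distinct layers present on it.

The pattern is $(c,L)$-\emph{admissible} if the following hold for each $j$.
\begin{enumerate}
\item[(P1)] On each tile of $\Delta_j$, the partial derivatives of $F_j$ are bounded by $L$, and
$\partial_\alpha m-\partial_\beta m\ge c$.
\item[(P2)] The functions $x_0,x_1,x_2$ are supplied at rate $c$ on $\Delta_j\setminus\Sigma_j$, and
$\pm m$ are supplied at rate $c$ on $\Delta_j\setminus(\Sigma_j\cup\Xi_j)$.
\item[(P3)] On each edge of $\Xi_j$, the function $m$ is a constant safe integer.
\item[(P4)] The source $\Sigma_j$ is disjoint from the other two sources, and every tile of $\Delta_j$
which meets it carries a mark for the layer $j$.
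\end{enumerate}
\end{definition}

Let a $(c,L)$-admissible $(k+1)$-pattern be given, where $1/4\le c\le1/2$ and $300\le L\le600$. We define
a $k$-pattern, its \emph{refinement}, by treating each $(k+1)$-tile $D$ separately. Put $N=b_k$. Let $o$
be the centre of $D$, and let $S(\rho)$ be the closed square of radius $\rho$ about $o$. Then $S(2N^4)$ is
far from the boundary of $D$. Let $\chi$ be $1$ on $[0,1]$, $0$ on $[2,\infty)$, and affine in between.

\medskip\noindent
\emph{Step 1: making the fields standard near the centre.}
Let $F$ be the field of a layer present on $D$. Define $V\in\Z^4$ by rounding the coordinates
$x_1,x_2,m$ of $F(o)$ up to the nearest integers with
\[
x_1\equiv x_2\equiv0,\qquad m\equiv N(N^2-1)/2\pmod{2N^3},
\]
and setting $x_0=-x_1-x_2$.

For $\sigma\in\{+,-\}^3$, let $\mathcal C_\sigma$ be the set of linear fields which satisfy (P1) and for
which $x_\lambda$ increases along $w_{\sigma_\lambda}$ ($\lambda=0,1,2$), $m$ along $w_+$, and $-m$ along
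$w_-$, all at rate at least $c$. This set is convex. By (P1) and (P2), the derivative $dF(o)$ lies in
$\mathcal C_\sigma$, where $\sigma_\lambda$ is the sign giving the larger rate for $x_\lambda$ (take $+$
in case of a tie). This $\sigma$ is not constant, because $x_0+x_1+x_2=0$. Hence $\mathcal C_\sigma$
contains a field obtained from $F^\st$ by permuting the first three coordinates. Two such permuted fields
lie in a common $\mathcal C_{\sigma'}$ if they differ by exchanging $x_2^\st$ with another coordinate.
It follows that $F^\st$ is joined to $dF(o)$, inside $\bigcup_{\sigma'}\mathcal C_{\sigma'}$, by a
polygonal path with at most four segments. We fix its intermediate vertices once and for all for each
$\sigma$. Sampling the path at equal parameter steps gives
\[
A_0=F^\st,\ A_1,\ \dots,\ A_{n_k}=dF(o),\qquad A_{i+1}-A_i=O(1/n_k).
\]
Define $A(\rho)$ for $\rho\le N^4$ as follows: $A(3^iN^3)=A_i$, the function $A$ is affine between these
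points, and $A=A_0$ below $N^3$. With $\rho=|p-o|$, replace $F$ by
\[
F'(p)=\begin{cases}
V+A(\rho)(p-o),&\rho\le N^4,\\
F(p)+\chi(\rho/N^4)\bigl(V+A_{n_k}(p-o)-F(p)\bigr),&\rho\ge N^4.
\end{cases}
\]
Thus $F'=F$ outside $S(2N^4)$, and $F'(p)=V+F^\st(p-o)$ on $S(N^3)$.

\medskip\noindent
\emph{Step 2: replacing the layers near the centre.}
We use two operations. Suppose that a layer has the field $V'+F^\st(p-o)$ on $S(18\rho)$, with $V'$
constant. To \emph{punch} it with radius $\rho$ is to remove the interior of $S(\rho)$ from its domain,
to change its field on the rest of $S(18\rho)$ to $V'+\rho F^\ho((p-o)/\rho)$, and to add the boundary of
$S(\rho)$ to its rim. To \emph{open} a layer on $S(\rho)$, with a given field and mark, is to add
$S(\rho)$ to its domain, to add the left and bottom sides of $S(\rho)$ to its source, and to attach the
mark to the $k$-tiles of $S(\rho)$ meeting these sides.

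Put $\rho_i=100^{6-i}a_kb_k$ for $1\le i\le6$, and note that $18\rho_1\le N^3/4$. Perform the following in
order, where $F_j$ always denotes the current field.
\begin{enumerate}
\item[(a)] Let $j$ be the least layer present on $D$. Punch the other layers present with radius $\rho_1$.
\item[(b)] If $j=1$, open layer $2$ on $S(\rho_2)$ with the field $F_1$ and the mark
$\varphi_2=\varphi_1$, punch layer $1$ with radius $\rho_3$, and reset $j=2$. In either case, define $j'$
by $\{j,j'\}=\{2,3\}$.
\item[(c)] Open layer $j'$ on $S(\rho_4)$ with the field
$F_j+\bigl(0,0,0,N\chi(4|p-o|/\rho_4)\bigr)$ and the mark $\varphi_{j'}=\varphi_j$.
\item[(d)] Open layer $1$ on $S(\rho_5)$ with the field $F^\st(p-o)$ and the mark
$\varphi_1=\varphi_{j'}-\varphi_j$.
\item[(e)] Punch layers $2$ and $3$ with radius $\rho_6$.
\end{enumerate}
Each layer is opened well inside a region from which it is absent, and at least one layer remains
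present on each tile.

\medskip\noindent
\emph{Step 3: rounding.}
At the vertices of the $k$-tiles, replace $x_1,x_2,m$ by their integer parts and put $x_0=-x_1-x_2$. Then
interpolate bilinearly on each $k$-tile. The old sources and rims are retained. A mark on $D$ is passed on
to those $k$-tiles of $D$ which meet the boundary of $D$.

\begin{lemma}\label{lemref}
The refinement is $\bigl(c-O(1/n_k),\,L+O(1/n_k)\bigr)$-admissible.
\end{lemma}

\begin{proof}
In Step 1 we have $V-F(o)=O(N^3)$, and the mixed derivative of $F$ is $O(1/b_{k+1})$. So on $S(2N^4)$ the
map $V+A_{n_k}(p-o)-F(p)$ is $O(N^3)$ and has partial derivatives $O(1/N)$. Hence, outside $S(N^4)$, the
partial derivatives of $F'-F$ are $O(1/N)$. Where $3^{i-1}N^3\le\rho\le3^{i+1}N^3$, the partial
derivatives of $F'$ differ from those of $A_i$ by $O(1/n_k)$, since $\rho A'(\rho)=O(1/n_k)$. The term
added in (c) has partial derivatives $O(1/a_k)$. Bilinear interpolation does not increase a bound on
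partial derivatives, and rounding changes them by $O(1/a_k)$.

Consequently, on the $k$-tiles around any point of a new domain, the partial derivatives of the new
field differ by $O(1/n_k)$ from those of a model. The model is the old field, or some $A_i$, or $F^\st$,
or a rescaled copy of $F^\ho$. Each of these is bilinear on $k$-tiles; for the last one this is because
$\rho_1,\dots,\rho_6$ are multiples of $a_k$ and $b_k$. The models satisfy the inequalities in (P1) and
(P2) with the constants $c$ and $L$. On the top and right sides of an opened square we use the directions
$(1,0)$ and $(0,1)$, which keep the backward segments in the square at all points off the source. This
proves (P1) and (P2) for the refinement.

An old rim lies on the boundaries of $(k+1)$-tiles, and Step 3 does not change the constant integer value
of $m$ there. On a new rim, $m$ equals $m_0$ or $m_0+N$ with $m_0$ as in Lemma~\ref{lemlabel}(3). This
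gives (P3). The new sources are pairwise disjoint and lie in the interior of $D$. A $k$-tile of
$\Delta_j$ which meets an old source $\Sigma_j$ inherits the required mark. This gives (P4).
\end{proof}

\subsection{The limit patterns}

For each $n$, start with the $n$-pattern which has only layer $1$, with the field $F^\st(p-o_n)$ on the
whole plane and without sources, rims, or marks. Refine it repeatedly. Since $\sum_k1/n_k$ is small,
Lemma~\ref{lemref} shows that we can go on down to a $0$-pattern, and that all the patterns obtained are
$(1/4,600)$-admissible. By (d) and (e), the first refinement of the pattern started at $n+1$ agrees on
$D_n$ with the pattern started at $n$. So for each $k$ the $k$-patterns stabilize, as $n\to\infty$, to a
$(1/4,600)$-admissible pattern $\mathcal P_k$, and $\mathcal P_k$ is the refinement of $\mathcal P_{k+1}$.

For a site $p$ in the domain $\Delta_j$ of $\mathcal P_0$, with $F_j(p)=(x_0,x_1,x_2,m)$, set
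\[
\varphi_j(p)=u_1^{\lfloor x_1\rfloor}\,u_2^{\lfloor x_2\rfloor}\,e(\lfloor m\rfloor)\in E .
\]
At the other sites set $\varphi_j(p)=0$.

\begin{proposition}\label{proppat}
The following statements hold.
\begin{enumerate}
\item Let $o$ be the centre of any $(k+1)$-tile. On the $k$-tiles within distance $a_kb_k$ of $o$, the
pattern $\mathcal P_k$ has only layer $1$, with the field $F^\st(p-o)$, and has no marks. In particular,
$\varphi_j(p+\gamma)=\varphi_j(p)$ for $p$ in the interior of $D_k$ and $\gamma\in\Gamma_{k+1}$.
\item Every mark of $\mathcal P_0$ is a true equation at each site of its tile.
\item For every $k$ there is a site $p$ with $t^k\varphi_1(p)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This follows from (d) and (e), since the later refinements of a tile depend only on its fields and its
mark.

(2) When a mark is created, each field involved has the form $V'+F^\st(p-o)$ on the marked tile, with
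$V'\in\Z^4$. Such a field is affine and integral at all sites, so later refinements leave it unchanged on
the subtiles which inherit the mark. In (b) and (c) the two fields are equal. In (d) the three vectors
$V'$ are $0$, $V$, and $V+(0,0,0,N)$, where $V$ comes from Step 1. The equation is then
Lemma~\ref{lemlabel}(3).

(3) For the same reason, layer $1$ of $\mathcal P_0$ has the field $F^\st(p-o_k)$ on the left side of
$D_k$. There $m$ takes $b_k$ consecutive integer values, and Lemma~\ref{lemlabel}(2) applies.
\end{proof}

\section{The Linear Relations between Rows}\label{secrel}

In this section we express the elements $\varphi_j(p)$ in terms of those in an earlier row. The
coefficients will depend on a bounded amount of information about $\mathcal P_0$, which we first make precise.

\begin{definition}
The \emph{type} of a $k$-tile records its mark in $\mathcal P_k$, the layers present on it, and, for each
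of these layers:
\begin{enumerate}
\item the differences between the values of the field at the four corners;
\item the value of the field at the lower left corner, modulo $2b_k$;
\item the relative position and the deep side of the step of level greater than $k$ which lies within
$b_k^2$ of the value of $m$ at that corner, if there is one.
\end{enumerate}
\end{definition}

There is at most one step as in (3), since such steps are multiples of $b_{k+1}/3$. The steps of level at
most $k$ are located by (2). A type can be written with $O(n_k)$ bits.

\begin{lemma}\label{lemtype}
The type of a $k$-tile is a function $\theta_k$ of its address and of the type of the $(k+1)$-tile
containing it. There is a single algorithm which, given $n_k$, computes $\theta_k$ in time polynomial
in $n_k$.
\end{lemma}

\begin{proof}
Suppose we add to the field of a layer on $D$ a constant vector divisible by $2b_{k+1}$. Then the same
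vector is added to the fields derived from it in Steps 1--3, and the field opened in (d) is unaffected.
The new values of $m$ are within $O(b_{k+1})$ of an old one, where the type of $D$ locates all the steps.
The only exception is the field opened in (d), for which $|m|=O(N^2)$, and there is no step of level
greater than $k$ in that range. Thus $\theta_k$ is well defined. Evaluating the formulas of Steps 1--3 at
a vertex takes $O(n_k)$ arithmetic operations and comparisons, on rational numbers with $O(n_k)$ digits.
\end{proof}

Put $L=600$, $h=10^4$, and $R=6Lh$. We may assume that $a_0>10R$.

\begin{proposition}\label{proprel}
There is an integer $K$ with the following property. For every site $p$, every layer $j$, and
$0\le i\le K+1$, the element $t^i\varphi_j(p)$ is an $\F$-linear combination of the elements
\[
t^{i'}\varphi_{j'}(q),\qquad 0\le i'\le K,\quad 1\le j'\le3,\quad \tau(q)=\tau(p)-h,\quad |q-p|\le R .
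\]
The coefficients can be chosen to depend only on $i$, $j$, the class of $p$ modulo $\Gamma_0$, and the
types of the $0$-tiles within distance $R$ of $p$.
\end{proposition}

\begin{proof}
We may assume that $p\in\Delta_j$. If $p$ is within distance $R$ of $\Sigma_j$, then a tile of $\Delta_j$
containing $p$ meets $\Sigma_j$. By (P4) and Proposition~\ref{proppat}(2), its mark expresses
$\varphi_j(p)$ in terms of other layers at $p$. Distinct sources are at distance at least $a_0$ from each
other, so $p$ is at distance more than $R$ from the sources of those layers. It is therefore enough to
treat the case $\operatorname{dist}(p,\Sigma_j)>R$. We drop the index $j$.

Let $f$ be one of $x_0,x_1,x_2$. Consider the numbers $s\in[0,h]$ for which there is a Lipschitz path of
duration $s$ in $\Delta$, starting at $p$ and with velocities in $-W$, at whose end $f\le f(p)-s/4$. They
form a closed set by the Arzel\`a--Ascoli theorem, and by (P2) its largest element is $h$. The end of such
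a path has time $\tau(p)-h$. There is a site $q$ of that time in the same tile, at distance at most $1$
from the end. Since $h/4\ge2L+5$, we obtain
\begin{equation}\label{eqsupply}
f(q)\le f(p)-5,\qquad |q-p|\le R,\qquad |F(q)-F(p)|\le R .
\end{equation}
This gives sites $q_0,q_1,q_2$ for $f=x_0,x_1,x_2$.

There is at most one step within $R+1$ of $m(p)$. Suppose that there is one. Then no safe integer is within
$R$ of $m(p)$, so by (P3) the paths above cannot meet the rim. Hence \eqref{eqsupply} can also be achieved
for $f=m$ and for $f=-m$. One of these choices gives a site $q_3$ for which $\lfloor m(q_3)\rfloor$ is on
the same side of the step as $\lfloor m(p)\rfloor$. In this case let $e'$ be the label of the deep side.
If there is no such step, put $q_3=q_0$ and $e'=e(\lfloor m(p)\rfloor)$.

Let $e''=u_1^{\lfloor x_1(p)\rfloor-R-1}u_2^{\lfloor x_2(p)\rfloor-R-1}e'$. By Lemma~\ref{lemlabel}(1),
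for $q\in\{p,q_0,q_1,q_2,q_3\}$ we have
\[
\varphi(q)=f_q\,e'',\qquad f_q=u_1^{i_1}u_2^{i_2}t^{\varepsilon},
\]
where $0\le i_1,i_2\le2R+2$, and $\varepsilon=1$ on the side of the step which is not deep and
$\varepsilon=0$ otherwise. The exponent of $u_1$ in $f_{q_1}$, that of $u_2$ in $f_{q_2}$, and that of $t$
in $f_{q_3}$ are at most the corresponding exponents in $f_p$. So the greatest common divisor $f_*$ of
$f_{q_0},\dots,f_{q_3}$ divides $f_p$. Moreover, \eqref{eqsupply} for $x_0=-x_1-x_2$ gives
$\deg f_{q_0}\ge\deg f_p+1$.

Now let $i\le K+1$, and divide $t^if_p$ by $f_{q_0}$. The quotient has degree at most $K$. The remainder is
a multiple of $f_*$ of degree less than $\deg f_{q_0}$, and so it is a combination of
$f_{q_0},\dots,f_{q_3}$ with polynomial coefficients. Only finitely many remainders and quadruples can
occur, all of degree at most $4R+5$. Hence one $K$ bounds the degrees of these coefficients in all cases.
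Multiplying the resulting identity by $e''$ gives the required relation.

The sites $q_0,\dots,q_3$ are joined to $p$ inside $\Delta$, by paths staying within distance $R$ of $p$.
So the polynomials $f_q$ are determined by the nearby types and the class of $p$. The relation follows
from a polynomial identity among the $f_q$ and possibly a mark. It is therefore valid at every site with
the same class and the same nearby types.
\end{proof}

\section{A Cellular Automaton Generating the Types}\label{secauto}

A block code has to be able to find the coefficients in Proposition~\ref{proprel}. In this section we
enrich the types of the $0$-tiles so that each of them is determined by its predecessors. The
\emph{predecessors} of a tile are the tile directly below it and the two horizontal neighbours of the latter.

\begin{proposition}\label{propauto}
There is an assignment $\eta$ of symbols from a finite alphabet to the $0$-tiles such that:
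\begin{enumerate}
\item the symbol of a tile determines its type;
\item the symbol of a tile is a fixed function of the symbols of its three predecessors;
\item for every $k$, the restrictions of $\eta$ to $D_k+\gamma$, $\gamma\in\Gamma_{k+2}$, are translates of
one another;
\item for every $k$, the symbols in any sufficiently large square determine the position of that square
modulo $\Gamma_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We shall assign a string $\eta_k$ of $O(n_k)$ bits to each $k$-tile, and take $\eta=\eta_0$. The string
has five entries: the type of the tile, its address, the type of its \emph{parent} (the $(k+1)$-tile
containing it), a \emph{register} large enough to hold a $(k+1)$-type, and a \emph{work symbol}. The work
symbol belongs to a fixed finite alphabet. It has a memory track, two mail tracks, and a track for
simulating a fixed universal Turing machine with polynomial overhead.

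\emph{The rule.} We define a rule $\Psi_k$ which computes the string of a tile from those of its
predecessors. Write $Q=Q_k$ and $T=T_k$. We call the two coordinates of the address the cell and the
clock. The clock is that of the tile below, plus one modulo $T$, and the cell is unchanged. The parent's
type is copied from the tile below, except at clock $0$, when it is taken from the register of that tile
and the register is cleared. The type is computed by $\theta_k$.

At clock $0$, the memory track of the first $a_k$ cells of a parent holds a word $(s,\pi)$, and all other
tracks are blank. Here $s$ is a string for a $(k+1)$-tile, beginning with its type, and $\pi$ is a program.
The work symbols and the registers then pass through three stages, timed by the clock.
\begin{itemize}
\item The memory is copied to the two mail tracks, which are shifted by $Q$ cells, one to the left and one
to the right. The first $a_k$ cells now also hold the words $(s_-,\pi)$ and $(s_+,\pi)$ of the neighbouring
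parents.
\item The universal machine runs for $a_k$ steps. It replaces the memory by $(s',\pi)$, where $s'$ is the
output of $\pi$ on $(s_-,s,s_+)$. The other tracks are erased.
\item A sweep from cell $0$ to cell $Q-1$ collects in the register, bit by bit, the type with which $s'$
begins. A sweep back copies it into the register of every cell.
\end{itemize}
These stages end before clock $4Q$, which is much less than $T/2$. After that, the registers and work
symbols do not change until the next clock $0$.

The definition of $\Psi_k$ does not refer to $\pi$, which is only carried along as data. By
Lemma~\ref{lemtype}, $\Psi_k$ is computed by a program $\pi_k$ of length $O(n_k)$, in time polynomial in
$n_k$. We take $\pi=\pi_{k+1}$. Since $n_{k+1}=10n_k$ and $a_k=2^{n_k}$, for large $n_0$ the word $(s,\pi)$
fits in $a_k$ cells and the machine finishes in time.

\emph{The strings.} Suppose that $\eta_{k+1}$ is given on a rectangle of $(k+1)$-tiles, that it shows the
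correct types, and that it obeys $\Psi_{k+1}$. Start each of these tiles $D$ at clock $0$ with the word
$(\eta_{k+1}(D),\pi_{k+1})$ and the correct parent's type, and run $\Psi_k$. The string $s'$ computed in
$D$ is the value of $\eta_{k+1}$ on the tile above $D$. Hence, on the rectangle with its border tiles
removed, we obtain strings $\eta_k$ which show the correct types and obey $\Psi_k$. Call this
\emph{descent}.

After descent, the $7\times7$ block of $k$-tiles around the centre of $D$ is \emph{idle}: the work symbols
are blank and the registers hold the type of the tile above $D$. The idle strings are thus defined by types
and addresses alone, and they obey $\Psi_k$.

For each $n$, put the idle strings on the $7\times7$ block of $n$-tiles centred at $D_n$, and descend to
level $0$. Less than two $n$-tiles are lost on each side, so the result covers $D_n$. The descent from
level $n+1$ reproduces the idle strings on that block. Hence the results for different $n$ agree, and they
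define $\eta_k$ on all $k$-tiles for every $k$. Statements (1) and (2) hold by construction.

Let $\gamma\in\Gamma_{k+2}$. By Proposition~\ref{proppat}(1), the types of $D_{k+1}+\gamma$ and of the tile
above it do not depend on $\gamma$. So the idle strings around $D_k+\gamma$ do not depend on $\gamma$, and
descent gives (3). Finally, the addresses in $\eta_k$ locate the $(k+1)$-tiles, and $\eta_{k+1}$ can be read
from the memory track at clock $0$. Statement (4) follows by induction.
\end{proof}

We now transfer $\eta$ to the sites. For a site $p$, let $y(p)$ record the class of $p$ modulo $\Gamma_0$,
together with the symbols $\eta$ of the $0$-tiles whose lower left corner $q$ satisfies
\[
|q-p|\le3b_0,\qquad \tau(p)-3b_0\le\tau(q)\le\tau(p).
\]
If the corner of a tile has time $n$, then the corners of its predecessors have the times $n-b_0$ and
$n-b_0\pm a_0$. These lie in $[n-2b_0,n-1]$, because $a_0<b_0$. By Proposition~\ref{propauto}(2), the
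values of $y$ on row $n$ therefore determine, by a local rule independent of $n$, its values on row $n+1$.
They also determine locally the types needed in Proposition~\ref{proprel} for the sites of row $n+h$.
Since a long segment of a row determines $\eta$ on a large square above it, Proposition~\ref{propauto}(4)
shows that $y$ on a sufficiently long segment of a row determines the position of the segment modulo
$\Gamma_k$.

\section{Factor Maps and Weak Isomorphism}\label{secmain}

In this section we define the subshifts and prove the main results. The set of subshifts over a finite
alphabet carries the Borel structure of the Hausdorff metric.

\begin{theorem}\label{thmmain}
For each $d\ge1$ there are a finite alphabet $A$ and an injective Borel map $v\mapsto X_v$, from
$\M_d(\F_3[[t]])$ to the set of infinite Toeplitz subshifts of $A^\Z$, such that $X_{gv}$ is a factor of
$X_v$ for all $v\in\M_d(\F_3[[t]])$ and all $g\in\M_d(\F_3[t])$.
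\end{theorem}

\begin{proof}
For $v\in\M_d(\F[[t]])$ and a site $p$, put
\[
z_v(p)=\Bigl(y(p),\ \bigl(\Res(t^i\varphi_j(p)\,v)\bigr)_{0\le i\le K,\ 1\le j\le3}\Bigr),
\]
where $\Res$ is applied to each entry of the matrix. These values lie in a finite alphabet $A$. Let
$z_v^n\in A^\Z$ be the $n$th row, $z_v^n(i)=z_v(i,n-i)$.

\emph{The subshifts.} Let $\Omega$ be a finite set of sites. By Propositions~\ref{proppat}(1) and
\ref{propauto}(3), for all large $k$ we have
\begin{equation}\label{eqper}
y(p+\gamma)=y(p),\quad\varphi_j(p+\gamma)=\varphi_j(p)\qquad(p\in\Omega,\ \gamma\in\Gamma_k).
\end{equation}
As $a_kb_k(1,-1)\in\Gamma_k$, each row $z_v^n$ is a Toeplitz sequence. Since $a_k$ and $b_k$ are coprime,
$(1,-1)$ generates $\Z^2/\Gamma_k$, and so every coset of $\Gamma_k$ meets every row. By \eqref{eqper},
every word occurring in one row occurs in all the others. Thus the rows have the same orbit closure, which
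we call $X_v$. It is infinite, because long words determine their position modulo $\Gamma_k$ for any given
$k$. The map $v\mapsto z_v^0$ is continuous, so $v\mapsto X_v$ is Borel.

\emph{The factor maps.} Let $g=\sum_{r=0}^{\ell}g_rt^r$ with $g_r\in\M_d(\F)$ and $\ell\ge1$. Then
\[
\Res(t^i\varphi_j(p)\,gv)=\sum_{r=0}^{\ell}g_r\Res(t^{i+r}\varphi_j(p)\,v).
\]
Apply Proposition~\ref{proprel} $\ell$ times. It shows that, for $i\le K+\ell$, the element
$t^i\varphi_j(p)$ is a combination of the elements $t^{i'}\varphi_{j'}(q)$ with $i'\le K$,
$\tau(q)=\tau(p)-\ell h$, and $|q-p|\le\ell R$. The coefficients, and also $y(p)$, are locally determined by
the values of $y$ on the row of the sites $q$. Hence there is a block code which takes $z_v^0$ to
$z_{gv}^{\ell h}$. It maps the orbit closure $X_v$ onto the orbit closure $X_{gv}$.

\emph{Injectivity.} Suppose that $X_v=X_{v'}$. Let $\Omega$ be a finite segment of row $0$, and choose $k$
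as in \eqref{eqper}. Extend $\Omega$ to a segment which is long enough to determine its position modulo
$\Gamma_k$. The word of $z_{v'}^0$ on the longer segment occurs in $z_v^0$, necessarily displaced by an
element of $\Gamma_k$. By \eqref{eqper}, $z_v$ and $z_{v'}$ agree on $\Omega$. Thus $z_v^0=z_{v'}^0$, and by
\eqref{eqper} again $z_v=z_{v'}$ at all sites. So $\Res(t^i\varphi_j(p)(v-v'))=0$ for all $p$ and $j$ and
all $i\le K$. By the preceding paragraph this holds for every $i\ge0$, which means that
$\varphi_j(p)(v-v')=0$. Proposition~\ref{proppat}(3) now shows that $v-v'$ is divisible by every power of
$t$.
\end{proof}

The alphabet can be reduced to $\{0,1\}$. Indeed, replace the letters of $A$ by distinct binary words of
equal length, chosen so that any bi-infinite concatenation of them can be parsed in only one way. This
replaces each $X_v$ by a tower of constant height over it. The towers are again distinct Toeplitz
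subshifts, and the factor maps lift to them.

We shall use three known facts. Treeability of countable Borel equivalence relations passes to
restrictions to Borel sets and to Borel subequivalence relations \cite[Proposition~3.3]{jkl02}. The orbit
relation of a free ergodic probability measure-preserving action of an infinite countable group with
property~(T) is not treeable \cite{as90}. The group $\SL_d(\F_3[t])$ has property~(T) for $d\ge3$, being a
lattice in $\SL_d(\F_3((t^{-1})))$ \cite[Chapter~1]{bhv08}.

\begin{theorem}\label{thmtree}
For every $d\ge3$, there is a Borel set of Toeplitz subshifts of $\{0,1\}^\Z$ on which weak isomorphism
contains a Borel copy of the orbit relation of $\SL_d(\F_3[t])$ acting on $\SL_d(\F_3[[t]])$ by left
translation. Consequently, weak isomorphism of Toeplitz subshifts is not treeable, and in particular not
hyperfinite. The same holds for weak isomorphism of minimal subshifts.
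\end{theorem}

\begin{proof}
Put $G=\SL_d(\F_3[t])$ and $H=\SL_d(\F_3[[t]])$, and take the subshifts $X_v$ over $\{0,1\}$. Since
$v\mapsto X_v$ is injective and Borel, it is a Borel isomorphism of $H$ onto a Borel set of subshifts.
Applying Theorem~\ref{thmmain} to $g$ and to $g^{-1}$, we see that $X_v$ and $X_{gv}$ are weakly isomorphic
for all $g\in G$ and $v\in H$. This proves the first statement.

The action of $G$ on the compact group $H$ is free and preserves Haar measure. It is ergodic because $G$ is
dense in $H$, the latter being generated by elementary matrices. So its orbit relation is not treeable. By
the first of the facts above, neither is weak isomorphism on any Borel set of subshifts containing all the
$X_v$, $v\in H$.
\end{proof}

\end{document}
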